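\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\supp}{supp}

\title[A counting proof of uniqueness]{A counting proof of uniqueness of the measure of maximal entropy for geodesic flows without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Climenhaga, Knieper and War proved that the geodesic flow of a higher genus surface without conjugate points, and of certain such manifolds in every dimension, has a unique measure of maximal entropy. We give a short proof of uniqueness, mixing and equidistribution of closed geodesics, under weaker hypotheses. It rests on one pigeonhole argument in the fundamental group, and uses neither specification nor Patterson--Sullivan measures. We also show that the support of the measure is the closure of the expansive set. We obtain full support only when that set is somewhere dense, and we point out a gap in the original argument for full support.
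\end{abstract}
\maketitle

\section{Introduction}

Let $M=X/\Gamma$ be a closed connected smooth Riemannian manifold without conjugate points, of dimension at least $2$, with universal cover $X$. Every geodesic in $X$ is minimizing. Let $f_t$ be the geodesic flow on the unit tangent bundles $SM$ and $SX$, and $c_v$ the geodesic with initial vector $v$. We identify sets and functions on $SM$ with $\Gamma$-invariant ones on $SX$, and write $\tmu$ for the lift to $SX$ of a measure $\mu$ on $SM$. Let $h$ be the topological entropy of $f_1$ on $SM$. A \emph{measure of maximal entropy} (MME) is a flow-invariant probability $\mu$ with $h_\mu(f_1)=h$.

The \emph{expansive set} $\E$ consists of those $v\in SX$ for which $\sup_{t\in\R}d(c_v(t),c_w(t))<\infty$ implies that $w$ lies on the orbit of $v$. It is flow-invariant, and it is Borel because its complement is $\sigma$-compact. Consider three conditions.
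\begin{itemize}
\item[(A)] $\Gamma$ is Gromov hyperbolic.
\item[(B)] Distinct rays from one point of $X$ do not stay a bounded distance apart.
\item[(C)] $h_\nu(f_1)<h$ for every flow-invariant probability $\nu$ with $\nu(\E)=0$.
\end{itemize}
Let $\mathcal P(T)$ be a maximal set of pairwise non-homotopic closed geodesics of length at most $T$. Let $\mu_T$ be the average of the invariant probabilities on these orbits.

\begin{theorem}\label{main}
Assume \textup{(A)} and \textup{(C)}.
\begin{enumerate}
\item[(i)] There is exactly one MME $\mu$.
\item[(ii)] $\mu_T\to\mu$ in the weak* topology.
\item[(iii)] Any two distinct points of $\partial X$ are joined by a geodesic in $\supp\tmu$, and $\supp\mu=\overline\E$.
\item[(iv)] If \textup{(B)} also holds, then $\mu$ is mixing. If in addition $\E$ is dense in some nonempty open set, then $\mu$ has full support and closed orbits are dense in $SM$.
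\end{enumerate}
If $M$ is a surface of genus at least $2$, then \textup{(A)}, \textup{(B)} and \textup{(C)} hold and $\mu$ is Bernoulli.
\end{theorem}

\subsection*{Earlier proofs}
Climenhaga, Knieper and War \cite[Theorems 1.1 and 1.2]{CKW} assume that $M$ carries a negatively curved metric, that rays diverge, that $\Gamma$ is residually finite, and that $\sup\{h_\nu(f_1):\nu(\E)=0\}<h$. These hypotheses imply (A), (B) and (C). They pass to a large finite cover, prove specification at a large scale, and apply the Climenhaga--Thompson criterion \cite{CT}. To obtain mixing they construct the measure again from Patterson--Sullivan measures.

There are three later approaches. Mamani \cite{Ma} for surfaces, and Mamani and Ruggiero \cite{MR} for visibility manifolds with the entropy gap, prove uniqueness by constructing an expansive quotient flow with local product structure. They do not need residual finiteness. Knieper \cite{Kn} assumes (A), (B), (C) and residual finiteness, and uses the Patterson--Sullivan method of \cite{Kn98}. Lima, Obata and Poletti \cite{LOP} treat transitive geodesic flows of positive entropy on surfaces, using Birkhoff sections and symbolic dynamics.

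\subsection*{What is new}
Our main step is Proposition~\ref{splice}: \emph{the past of a typical geodesic for one MME, joined to the future of a typical geodesic for another, gives a geodesic that is typical for both.} If this failed, the position of the junction could be recognized on a long segment, and moving it would produce too many elements of $\Gamma$.

Uniqueness follows at once. The same proposition identifies the support and supplies the product structure needed for mixing. There is no reference measure to construct and prove ergodic, and no Gibbs estimate, finite cover, quotient flow or general uniqueness criterion. Residual finiteness and the uniform entropy gap are never used, and (i)--(iii) do not need divergence.

Several ideas are borrowed. Lemma~\ref{many} is an estimate of a type used by Bowen \cite{Bo}. Contradicting a counting bound by concatenating words at a variable position is a device from symbolic dynamics; see \cite{CP,Pa}. The proof of (ii) adapts Misiurewicz's proof of the variational principle. The proof of mixing is the Hopf argument of Babillot \cite{Ba} and Coud\`ene \cite{Cou}, with contraction in measure as in \cite{CKW}. For surfaces we verify (C) by Pesin theory and quote \cite{LLS} for the Bernoulli property, as \cite{CKW} does.

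\subsection*{What is not proved}
Theorem~\ref{main} falls short of the statement in \cite{CKW} in one respect. Full support, and with it density of closed orbits, is asserted there with no further condition on $\E$. By (iii), full support is equivalent to density of $\E$, which I have not been able to prove in general. The argument in \cite{CKW} uses the claim that the endpoint map is open. That claim would give full support here too, but it is false already for some surfaces; see Section~\ref{gap}. Full support is also stated in \cite{Kn}, following \cite{CKW}, while \cite{MR,LOP} obtain it under extra hypotheses.

\section{Standard facts}

Assume (A). Then $X$ is Gromov hyperbolic, with compactification $\overline X=X\cup\partial X$. The group $\Gamma$ is non-elementary, since $X$ is diffeomorphic to Euclidean space and so has one end. Put $v^\pm=c_v(\pm\infty)$ and $P(v)=(v^-,v^+)$. Thus $v\in\E$ if and only if $c_v$ is, up to a time shift, the only geodesic from $v^-$ to $v^+$. Fix $o\in X$. We use the following textbook facts \cite[Chapter III.H]{BH}, \cite{GH}.
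\begin{itemize}
\item[(G1)] The map $P$ is continuous. If $v_n\to v$ and $t_n\to\infty$, then $c_{v_n}(t_n)\to v^+$.
\item[(G2)] Distinct points of $\overline X$ are joined by a geodesic. For a compact set of pairs of distinct points, all the connecting geodesics meet one ball.
\item[(G3)] For every $r$ there is $R$ with the following property. If geodesics $c,c'$ satisfy $d(c(0),c'(0))\le r$ and $d(c(\ell),c'(\ell'))\le r$ with $\ell,\ell'\ge0$, then $d(c(t),c'(t))\le R$ for $0\le t\le\ell$. If $d(c(0),c'(0))\le r$ and $c(\infty)=c'(\infty)$, this bound holds for all $t\ge0$.
\item[(G4)] $\partial X$ is infinite and every $\Gamma$-orbit in it is dense. For $\xi,\eta\in\partial X$ there are $g_n\in\Gamma$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta$.
\end{itemize}

Put $|g|=d(o,go)$ and $N(t)=\#\{g\in\Gamma:|g|\le t\}$. By Freire and Ma\~n\'e \cite{FM}, $h=\lim t^{-1}\log N(t)$. This is positive because $\Gamma$ is non-elementary. Coornaert \cite{Co} proved that
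\begin{equation}\label{count}
N(t)\le Ce^{ht}\qquad(t\ge0)
\end{equation}
for some $C$. As this bound drives the argument, we include a proof.

There is $r$ such that, for all $a,b\in\Gamma$, some $s$ with $|s|\le r$ makes the segment $[a^{-1}o,sbo]$ pass within $r$ of $o$. Otherwise take counterexamples $a_n,b_n$ for $r=n$, and pass to a subsequence with $a_n^{-1}o\to\xi$ and $b_no\to\eta$ in $\partial X$. Any $s$ with $s\eta\ne\xi$ then contradicts (G2). So $[o,asbo]$ passes within $r$ of $ao$.

Let $A_n$ be the number of $a$ with $n-1<|a|\le n$. For these $a$, the element $asb$ determines $a$, and then $b$, up to a bounded number of choices. Hence $A_nN(t)\le mN(t+n+r)$ with $m$ independent of $n$ and $t$. Iterating in $t$ and taking growth rates gives $A_n\le me^{h(n+r)}$. Summing over $n$ proves \eqref{count}.

\section{Joining a past to a future}

Assume (A) and (C). Every MME gives full measure to $\E$. Indeed, entropy is affine, so otherwise its normalized restriction to $SM\setminus\E$ would be an MME violating (C).

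Choose a bounded Borel set $D\subset B(o,\Delta)$ that meets each $\Gamma$-orbit in $X$ exactly once. For $v\in SX$ define $\gamma_t(v)\in\Gamma$ by $c_v(t)\in\gamma_t(v)D$, and put
\[
\theta_t(v)=\gamma_0(v)^{-1}\gamma_t(v).
\]
Then $\theta_t$ is a function on $SM$, and
\begin{equation}\label{cocycle}
\theta_{s+t}(v)=\theta_s(v)\,\theta_t(f_sv),\qquad |\theta_t(v)|\le|t|+2\Delta .
\end{equation}
Each set $\Sigma_a=\{v:\gamma_0(v)=a\}$, with the measure $\tmu$, is a copy of $(SM,\mu)$. We write $H$ for the Shannon entropy of a random variable with finitely many values.

\begin{lemma}\label{entropy}
If $\mu$ is an MME, then $H_\mu(\theta_t)\ge h|t|$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Fix $t\ne0$ and put
\[
\tau(v)=\sup\{s:\gamma_{nt}(f_sv)=\gamma_{nt}(v)\text{ for all }n\in\mathbb Z\}\in[0,2\Delta].
\]
This is an $f_t$-invariant function on $SM$. It is measurable, since each set $\{\tau>r\}$ is a projection of a Borel set.

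Suppose $v,w\in\E\cap\Sigma_e$ have the same sequence $(\theta_t\circ f_{nt})_{n\in\mathbb Z}$. By \eqref{cocycle}, $\gamma_{nt}(v)=\gamma_{nt}(w)$ for all $n$. So $w=f_sv$ for some $s$, and then $\tau(w)=\tau(v)-s$. Thus this sequence and $\tau$ together separate the points of $\E\subset SM$, and so they generate the $\sigma$-algebra modulo null sets.

The finite partitions defined by $\lfloor2^k\tau\rfloor$ consist of $f_t$-invariant sets and contribute no entropy. The Kolmogorov--Sinai theorem gives
\[
h|t|=h_\mu(f_t)=\lim_{k\to\infty}h_\mu\bigl(f_t,\theta_t\vee\lfloor2^k\tau\rfloor\bigr)\le H_\mu(\theta_t).\qedhere
\]
\end{proof}

\begin{lemma}\label{many}
For each $\alpha>0$ there is $\kappa>0$ with the following property. Let $\mu,\mu'$ be MMEs, and let $Q\subset\Sigma_a\times\Sigma_b$ have $\tmu\times\tmu'$-measure at least $\alpha$. Then for all $s,t\ge0$ the pair $(\gamma_{-s}(v),\gamma_t(w))$ takes at least $\kappa e^{h(s+t)}$ values as $(v,w)$ ranges over $Q$.
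\end{lemma}

\begin{proof}
On the probability space $\Sigma_a\times\Sigma_b$ the two entries are independent, so the pair has entropy at least $h(s+t)$ by Lemma~\ref{entropy}. By \eqref{count} and \eqref{cocycle} it takes at most $V=C_1e^{h(s+t)}$ values, where $C_1\ge1$ is a constant. If $Q$ has measure $p$ and the pair takes $k$ values on $Q$, then
\[
h(s+t)\le\log2+p\log k+(1-p)\log V .
\]
Hence $p\log(V/k)\le\log(2C_1)$, and $k\ge(2C_1)^{-1/\alpha}V$.
\end{proof}

\begin{proposition}\label{splice}
Let $\mu,\mu'$ be MMEs, and let $G\subset SM$ be a flow-invariant Borel set with $\mu(G)=1$ or $\mu'(G)=1$. For $\tmu\times\tmu'$-almost every $(v,w)$ there is exactly one orbit from $v^-$ to $w^+$, and it lies in $G$.
\end{proposition}

\begin{proof}
Reversing time exchanges the two cases, so assume $\mu(G)=1$. We may also assume $G\subset\E$. It then suffices to show that $(v^-,w^+)\in P(G)$ almost everywhere. This condition is measurable because $P(G)$ is an analytic set.

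For fixed $\xi$, (G3) shows that the number of values of $\gamma_t$ on $\{w\in\Sigma_b:w^+=\xi\}$ is bounded for $t\ge0$. By Lemma~\ref{many} with $s=0$, this set is null. So $v^-\ne w^+$ almost everywhere.

Suppose the conclusion fails. Then there is a compact set $Q$ in some $\Sigma_a\times\Sigma_b$, of measure $2\alpha>0$, on which $v^-\ne w^+$ and $(v^-,w^+)\notin P(G)$. By (G2), all geodesics joining these pairs meet one closed ball. Let $Z$ be the set of their tangent vectors with foot point in that ball. It is compact, and $P(Z)\cap P(G)=\varnothing$. For each $(v,w)\in Q$ choose $u\in Z$ with $P(u)=(v^-,w^+)$.

\smallskip
\emph{Step 1: constants that depend only on $Q$.}
For $g\in\Gamma$ let $\sigma_g$ be a geodesic with $\sigma_g(0)=o$ and $\sigma_g(|g|)=go$. Given $(v,w)\in Q$ and $s,t\ge0$, put
\[
x=\gamma_{-s}(v),\qquad y=\gamma_t(w),\qquad g=x^{-1}y.
\]
By (G3), $c_u$ stays within a uniform distance of $c_v$ in the past and of $c_w$ in the future. So $xo$ and $yo$ are within a uniform distance of $c_u(-s)$ and $c_u(t)$. The geodesic $x\sigma_g$ joins $xo$ to $yo$. By (G3) again, there is $R=R(Q)$ such that $|g|\le s+t+R$ and
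\begin{align}
d\bigl(\sigma_g(s+r),x^{-1}c_u(r)\bigr)&\le R\qquad(-s\le r\le t),\label{nearu}\\
d\bigl(\sigma_g(s+r),x^{-1}c_v(r)\bigr)&\le R\qquad(-s\le r\le0).\label{nearv}
\end{align}
By \eqref{nearv}, the point $x^{-1}ao$ is within $R+\Delta$ of $\sigma_g(s)$. So $g$ and $s$ determine $(x,y)$ up to $m=N(2R+2\Delta)$ choices.

\smallskip
\emph{Step 2: many large sets.}
Fix $n\ge1$ and a compact set $K\subset G$ in $SM$ with $\mu(K)>1-\alpha/n$. There is $L>0$ such that
\begin{equation}\label{separate}
\max_{|r|\le L}d(c_z(r),c_k(r))>2R\quad\text{for all $z\in Z$ and all lifts $k$ of vectors in $K$.}
\end{equation}
Otherwise, a limit as $L\to\infty$ would give $z\in Z$ and $k\in G$ with $P(z)=P(k)$.

Let $Q'$ be the set of $(v,w)\in Q$ with $f_{-iL}v\in K$ for $i=1,\dots,n$. It has measure at least $\alpha$. Put $T=(n+1)L$ and
\[
S_j=\bigl\{\gamma_{-jL}(v)^{-1}\gamma_{T-jL}(w):(v,w)\in Q'\bigr\}\qquad(1\le j\le n).
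\]
By Step 1 and Lemma~\ref{many}, $S_j\subset\{g:|g|\le T+R\}$ and $\#S_j\ge\kappa e^{hT}/m$.

\smallskip
\emph{Step 3: the sets are disjoint.}
Suppose $g\in S_i\cap S_j$ with $i<j$, and consider $\sigma_g(iL+r)$ for $|r|\le L$. Since $g\in S_i$, \eqref{nearu} shows that this point is within $R$ of $x^{-1}c_u(r)$, for some $x\in\Gamma$ and $u\in Z$ independent of $r$. Since $g\in S_j$, \eqref{nearv} shows in the same way that it is within $R$ of $x'^{-1}c_{v'}((i-j)L+r)$, for some $x'\in\Gamma$ and $(v',w')\in Q'$. Then $z=u$ and $k=xx'^{-1}f_{(i-j)L}v'$ contradict \eqref{separate}.

It follows that
\[
n\kappa e^{hT}/m\le N(T+R)\le Ce^{hR}e^{hT}.
\]
The constants $\kappa,m,R$ do not depend on $n$, so this is false for large $n$.
\end{proof}

\section{Uniqueness, equidistribution and support}

\subsection*{Uniqueness}
Almost every ergodic component of an MME is an MME. So if there were two MMEs, there would be two ergodic ones. Their sets of generic points are disjoint flow-invariant Borel sets. Proposition~\ref{splice} gives an orbit lying in both, which is impossible.

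\subsection*{Existence and equidistribution}
To finish (i) and (ii), it suffices to show that every weak* limit $\nu$ of $\mu_T$, along a sequence $T\to\infty$, is an MME. As in \cite{CKW}, we use the theorem of Coornaert and Knieper \cite{CK} that, under (A), $\#\mathcal P(T)\ge c_0e^{hT}/T$ for some $c_0>0$ and all large $T$.

Choose $D$ so that the vectors with foot point in $\partial D$ form a $\widetilde\nu$-null set. To do so, cover $M$ by finitely many small balls with null boundaries, make them disjoint, and lift the pieces. Then $H_{\mu_T}(\theta_m)\to H_\nu(\theta_m)$ along the sequence, for each integer $m\ge1$.

Pick $c\in\mathcal P(T)$ uniformly, and then $v$ uniformly on its orbit, so that $v$ has law $\mu_T$. Put $k=\lfloor T/m\rfloor$ and $Y=(\theta_m(f_{im}v))_{0\le i<k}$. By \eqref{cocycle}, $Y$ determines $\theta_{jm}(v)$ for $0\le j\le k$. If $c$ has length $\ell$, its free homotopy class is represented by
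\[
\theta_\ell(v)=\theta_{jm}(v)\,g,\qquad\text{where } j=\lfloor\ell/m\rfloor\text{ and }|g|\le m+2\Delta .
\]
So $Y$ determines $c$ up to $(k+1)N(m+2\Delta)$ choices, and
\[
\log\#\mathcal P(T)=H(c)\le kH_{\mu_T}(\theta_m)+\log\bigl((k+1)N(m+2\Delta)\bigr).
\]
Dividing by $k$ and passing to the limit gives $H_\nu(\theta_m)\ge hm$. Since $\theta_m$ is a function of $(\theta_1\circ f_i)_{0\le i<m}$, we conclude that $h_\nu(f_1)\ge h_\nu(f_1,\theta_1)\ge h$.

\subsection*{Support}
From now on $\mu$ is the MME. For every nonempty open set $O\subset\partial X$,
\begin{equation}\label{positive}
\tmu\{v:v^-\in O\}>0\quad\text{and}\quad\tmu\{w:w^+\in O\}>0,
\end{equation}
because by (G4) the $\Gamma$-translates of either set cover $SX$.

Let $\xi\ne\eta$ be boundary points. By \eqref{positive} and Proposition~\ref{splice} with $G=\supp\mu$, there are $u_n\in\supp\tmu$ with $P(u_n)\to(\xi,\eta)$. By (G2) we may slide the $u_n$ along their orbits so that a subsequence converges. The limit lies in $\supp\tmu$ and joins $\xi$ to $\eta$. Taking $(\xi,\eta)=P(v)$ with $v\in\E$ shows that $\E\subset\supp\mu$. As $\mu(\E)=1$, this proves (iii).

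Now assume (B). Together with (G1), it has the following consequence.
\begin{itemize}
\item[$(*)$] If $z_n\in X$ tends to $\xi\in\partial X$, then for each $p\in X$ the initial vector of $[p,z_n]$ tends to the initial vector of the unique ray from $p$ to $\xi$.
\end{itemize}
This makes the flow topologically transitive, as in Eberlein \cite{Eb}. Given $v,w\in SX$, choose $g_n$ with $g_no\to v^+$ and $g_n^{-1}o\to w^-$. The initial and final vectors of $[c_v(0),g_nc_w(0)]$ then tend to $v$ and $w$ in $SM$. So if the closed invariant set $\supp\mu=\overline\E$ has an interior point, it is all of $SM$. In that case closed orbits are dense by (ii). This proves the second assertion of (iv).

\section{Mixing}

Assume (A), (B) and (C).

\subsection*{Cross-ratios}
For $z\in X$ put $b_z(p)=d(p,z)-d(o,z)$. As $z\to\xi\in\partial X$, the gradients of these $1$-Lipschitz functions converge pointwise, by $(*)$. Integrating along segments from $o$ shows that $b_z$ converges locally uniformly to a $1$-Lipschitz function $b_\xi$. Since the limit exists at every $\xi$, it is continuous in $\xi$. The functions $\beta_\pm(u)=b_{u^\pm}(c_u(0))$ are therefore continuous on $SX$, and they satisfy $\beta_\pm(f_tu)=\beta_\pm(u)\mp t$. By the triangle inequality,
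\[
\beta_-(u)+\beta_+(u)=B(u^-,u^+),\qquad\text{where }B(\xi,\eta)=\inf_X\,(b_\xi+b_\eta).
\]
By (G2), $B$ is continuous on pairs of distinct points. For $\{\xi,\xi'\}$ disjoint from $\{\eta,\eta'\}$, the \emph{cross-ratio} is
\[
[\xi,\xi',\eta,\eta']=B(\xi,\eta)-B(\xi',\eta)-B(\xi,\eta')+B(\xi',\eta').
\]

It takes arbitrarily small positive values. To see this, let $v\ne w$ be nearby unit vectors at $o$. Then $B(v^-,v^+)=B(w^-,w^+)=0$. Evaluating at $c_w(1)$ gives
\[
B(v^-,w^+)\le d(c_v(-1),c_w(1))-2<0,
\]
and likewise $B(w^-,v^+)<0$. So $[v^-,w^-,v^+,w^+]$ is positive, and it tends to $0$ as $w\to v$.

\subsection*{Two subspaces}
Parametrize the orbit of $u$ in two ways:
\[
\Phi_+(u,t)=f_{t+\beta_+(u)}u,\qquad\Phi_-(u,t)=f_{t-\beta_-(u)}u .
\]
Both depend only on the orbit, and $\Phi_+(u,t)=\Phi_-(u,t+B(u^-,u^+))$.

Choose $(v,w,t)$ at random according to a probability $\mathbb P$ equivalent to $\tmu\times\tmu\times dt$. Let $vw$ denote the orbit from $v^-$ to $w^+$ given by Proposition~\ref{splice}. By (G2) and uniqueness of this orbit, $\Phi_\pm(vw,t)$ is continuous on a set of full measure.

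The laws in $SM$ of $\Phi_\pm(v,t)$, $\Phi_\pm(w,t)$ and $\Phi_\pm(vw,t)$ are all \emph{absolutely continuous} with respect to $\mu$. Indeed, given a null Borel set, the orbits that spend zero time in it form an invariant Borel set $G$ of full measure, and Proposition~\ref{splice} applies to $G$. The following are therefore well-defined closed subspaces of the real Hilbert space $L^2(\mu)$:
\begin{align*}
\HH_+&=\{\psi:\psi(\Phi_+(vw,t))=\psi(\Phi_+(w,t))\text{ almost surely}\},\\
\HH_-&=\{\psi:\psi(\Phi_-(vw,t))=\psi(\Phi_-(v,t))\text{ almost surely}\}.
\end{align*}

\begin{lemma}\label{constants}
$\HH_+\cap\HH_-$ consists of the constants.
\end{lemma}

\begin{proof}
Let $\psi$ lie in both spaces. For almost every $(v,w)$,
\begin{equation}\label{translate}
\psi(\Phi_+(w,\cdot))=\psi\bigl(\Phi_-(v,\cdot+B(v^-,w^+))\bigr)\quad\text{in }L^1_{\rm loc}(\R).
\end{equation}
By Fubini's theorem, the restrictions of $\psi$ to almost all orbits are translates of one function $\Psi\in L^1_{\rm loc}(\R)$. Its periods form a closed subgroup $\Lambda$ of $\R$.

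Applying \eqref{translate} to the four pairs in $\{v,v'\}\times\{w,w'\}$ shows that $[v^-,v'^-,w^+,w'^+]\in\Lambda$ for almost every $(v,v',w,w')$. By \eqref{positive} and continuity, $\Lambda$ contains every cross-ratio. So $\Lambda=\R$, and both $\Psi$ and $\psi$ are constant.
\end{proof}

\begin{lemma}\label{hopf}
If $\chi\perp\HH_\pm$ and $\varphi\in L^2(\mu)$, then $\langle\varphi\circ f_s,\chi\rangle\to0$ as $s\to\pm\infty$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is symmetric. By density we may take $\varphi$ continuous. By weak compactness it suffices to show that if $s_n\to\infty$ and $\varphi\circ f_{s_n}\to\psi$ weakly, then $\psi\in\HH_+$.

Put $p=\Phi_+(w,t)$, $q=\Phi_+(vw,t)$ and $\delta_n=\varphi(f_{s_n}p)-\varphi(f_{s_n}q)$. The functions $\varphi\circ f_{s_n}$ are uniformly bounded, so they converge weak* in $L^\infty(\mu)$. By absolute continuity, $\delta_n\to\psi(p)-\psi(q)$ weak* in $L^\infty(\mathbb P)$. It remains to show that $\delta_n\to0$ in probability.

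Let $K\subset\E$ be compact in $SM$, and fix $(v,w,t)$. We claim that $\delta_n\to0$ along those $n$ for which $f_{s_n}p\in K$. The rays $c_p,c_q$ stay a bounded distance apart. So, after translation by elements of $\Gamma$, every subsequence of these pairs $(f_{s_n}p,f_{s_n}q)$ has a further subsequence converging to some $(p_\infty,q_\infty)$ with $p_\infty\in\E$. The limiting geodesics stay a bounded distance apart for all time. Hence $q_\infty=f_rp_\infty$ for some $r$, and along the subsequence
\[
|r|=\bigl|b_{w^+}(c_q(s_n))-b_{w^+}(c_p(s_n+r))\bigr|\le d\bigl(c_q(s_n),c_p(s_n+r)\bigr)\to0 .
\]
So $q_\infty=p_\infty$, which proves the claim.

Finally, invariance of $\mu$ and absolute continuity of the law of $p$ show that $\sup_n\mathbb P(f_{s_n}p\notin K)\to0$ as $\mu(K)\to1$.
\end{proof}

If $\chi$ is orthogonal to $\HH_+$ or to $\HH_-$, Lemma~\ref{hopf} shows that the even function $s\mapsto\langle\chi\circ f_s,\chi\rangle$ tends to $0$ at infinity. Then $\chi\circ f_s\to0$ weakly as $s\to\infty$: test against the functions $\chi\circ f_r$ and against the orthogonal complement of their span. The functions $\chi$ with this last property form a closed subspace. It contains $\HH_+^\perp$ and $\HH_-^\perp$, and hence $(\HH_+\cap\HH_-)^\perp$. By Lemma~\ref{constants} it contains every function of mean zero. So $\mu$ is mixing, which completes (iv).

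\section{Surfaces}

Let $M$ be a surface of genus at least $2$. It carries a hyperbolic metric, so (A) holds and $\overline X$ is a closed disc. Condition (B) is a theorem of Green \cite{Gr}. For (C), since $h>0$, it suffices by ergodic decomposition to show that $\nu(\E)=1$ for every ergodic $\nu$ of positive entropy.

By Ruelle's inequality for $f_1$ and $f_{-1}$, such a measure has one positive and one negative Lyapunov exponent. The stable manifold theorem \cite{BP} then gives local weak stable and unstable manifolds through almost every $v\in SX$. These are two-dimensional $C^1$ discs $W^+$ and $W^-$, transverse at $v$, with $w^\pm=v^\pm$ for $w\in W^\pm$. After shrinking them, they meet only along the orbit of $v$. By (B), the foot point map is injective on each disc. By invariance of domain, both images contain a neighbourhood $O$ of $c_v(0)$.

Suppose a second geodesic joins $v^-$ to $v^+$. By (B), distinct geodesics with a common endpoint are disjoint. So the two geodesics bound a strip whose closure meets $\partial X$ only in $v^\pm$. Choose a point of $O$ in the open strip, and let $w\in W^+$ and $w'\in W^-$ be the vectors at that point. The geodesic $c_w$ cannot meet either side of the strip, so $w^-=v^-$. By (B), $w=w'$. This gives a point of $W^+\cap W^-$ off the orbit of $v$, a contradiction. Thus $v\in\E$, and (C) holds.

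Ledrappier, Lima and Sarig \cite{LLS} proved that, for a smooth flow without fixed points on a closed three-manifold, an ergodic MME of positive entropy gives either a Bernoulli flow or the product of a Bernoulli flow and a rotation flow. Mixing excludes the second case. This completes the proof of Theorem~\ref{main}.

\section{The question of full support}\label{gap}

Under (A) and (C), the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ has full support;
\item[(b)] $\E$ is dense;
\item[(c)] $P(U)$ has nonempty interior for every nonempty open $U\subset SX$.
\end{enumerate}
Indeed, (a) and (b) are equivalent by (iii). If $v\in U\cap\E$, then (G2) and compactness show that $P(U)$ is a neighbourhood of $P(v)$. Conversely, $P(\E)$ is dense by Proposition~\ref{splice} and \eqref{positive}. So if $P(U)$ has interior, it meets $P(\E)$, and then $U$ meets $\E$.

The proof of full support at the end of \cite[\S5]{CKW} asserts that $P(U)$ is open whenever $U$ is open. This would give (c), but it fails in the following example. Take a nonpositively curved surface of genus $2$ containing a flat cylinder. Let $v$ be tangent to the central line of the corresponding flat strip in $X$, and let $U$ be the open set of vectors with foot point inside the strip. If $w\in U$ and $w^-=v^-$, then $c_w$ is one of the parallel lines of the strip, so $w^+=v^+$. Hence $P(U)$ meets $\{v^-\}\times\partial X$ in a single point and is not open.

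This example refutes the argument, not its conclusion. On a higher genus surface without focal points, the flat strip theorem shows that every vector at a point of negative curvature is expansive, so Theorem~\ref{main}(iv) gives full support. I know of no manifold satisfying the hypotheses of \cite{CKW} for which $\E$ is nowhere dense. Excluding that case is exactly what remains for the unconditional statement.

\end{document}
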